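\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\As}{A_{\star}}
\newcommand{\toD}{\overset{D}{\longrightarrow}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gaussian Limits for Regularized Transport Plans:\\ A Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Klatt, Tameling and Munk that the
empirical regularized optimal transport plan on a finite space is
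asymptotically Gaussian. It covers all of their proper regularizers and yields
their covariance formula.\\
The proof compares the perturbed plan with an explicit feasible point, using
one Taylor expansion and the convexity argument of Hjort and Pollard. It needs
no dual problem, no Lagrange multipliers and no implicit function theorem.
Positivity of the plan, which the original proof quotes from the literature,
is obtained from two inequalities.
\end{abstract}

\noindent\textbf{\textit{MSC 2020 subject classification}}
Primary: 62E20, 60F05. Secondary: 90C25, 90C31.

\section{Introduction}\label{sec:intro}

Regularized optimal transport (ROT) has been a standard tool of data analysis
since the work of \citet{cuturi}. In applications the marginals are usually
estimated from samples, and inference requires knowing how the sampling error
propagates to the transport plan.

Let $r\in\R^N$ and $s\in\R^M$ be probability vectors, each listing the masses
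of a finitely supported distribution on its support. We identify $N\times M$
matrices with vectors in $\R^{NM}$. Let $\As\in\R^{(N+M-1)\times NM}$ map a
matrix to its $N$ row sums and its first $M-1$ column sums, and put
$s_\star=(s_1,\dots,s_{M-1})$. Given a cost $c\in\R^{NM}$, a parameter
$\lambda>0$ and a convex regularizer $f$, the \emph{ROT plan} is
\begin{equation}\label{eq:rot}
\pi(r,s)\coloneqq\argmin\bigl\{\langle c,x\rangle+\lambda f(x)\;:\;
x\geq 0,\ \As x=(r,s_\star)\bigr\}.
\end{equation}
We keep $c$, $\lambda$ and $f$ fixed and omit them from the notation. Let
$\hat r_n$ be the empirical distribution of $n$ independent draws from $r$.
The main theorem of \citet[Theorem~3.1]{ktm} says that for every \emph{proper}
regularizer (Definition~\ref{def:proper})
\begin{equation}\label{eq:clt}
\sqrt n\,\{\pi(\hat r_n,s)-\pi(r,s)\}\toD
\mathcal N_{NM}\bigl(0,\Sigma(r\vert s)\bigr),
\end{equation}
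where the covariance is explicit in terms of the Hessian of $f$.

The substance of \eqref{eq:clt} is that the plan is differentiable in its
marginals. The original proof of this fact combines several outside results.
Positivity of the plan is taken from \citet{dessein}. Slater's condition and
strong duality supply a dual solution. The Karush--Kuhn--Tucker conditions
turn the problem into $NM+N+M-1$ equations. These are solved by the implicit
function theorem, and the derivative is read off from a block inversion
formula of \citet{fiacco}.

For the entropy, \citet{luise} obtain differentiability from Sinkhorn's
scaling theorem and the implicit function theorem applied to the dual problem.
Later extensions of \eqref{eq:clt} also work with dual solutions. See
\citet{hkm} for countable spaces, \citet{gln} and \citet{amr} for more general
marginals, and \citet{gen} for divergences other than the entropy. On finite
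spaces, \citet{gkm} differentiate $\phi$-projections in a primal
parametrization, but there the projected vector varies and the constraint set
is fixed.

Our proof uses none of these tools. When the marginals move by $h$, we move
the plan by the solution $z$ of $\As z=h$ that is shortest in the norm defined
by the Hessian of $f$. This $z$ is orthogonal, in the same geometry, to every
direction that preserves the marginals. By Taylor's formula, a further step of
length $\varepsilon\|h\|$ in any such direction therefore increases the
objective once $h$ is small. By convexity, so does every longer step. Hence
the true plan has moved by $z+o(\|h\|)$, which gives differentiability and the
formula for the derivative together.

The ideas behind this argument are classical. Confining the minimizer of a
convex function to a ball by inspecting the bounding sphere is the device of
\citet[Lemma~2]{hp}, who also list earlier uses. Obtaining the derivative of
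an optimal solution from a quadratic model is a standard theme of perturbation
analysis \citep{shapiro,bs}. That a steep convex function keeps its minimizers
away from the boundary of its domain belongs to the theory in
\citet[Section~26]{rockafellar}. Our contribution is to arrange these ideas
into a direct proof of \eqref{eq:clt}, in which no result of these works is
invoked.

Section~\ref{sec:sensitivity} states the differentiability result,
Section~\ref{sec:limits} the limit laws, and Section~\ref{sec:bootstrap} the
consistency of the bootstrap. All proofs are in Appendix~\ref{app}. The whole
proof of \eqref{eq:clt} consists of \ref{app:sensitivity} and \ref{app:plan}.

\section{Sensitivity Analysis for the Regularized Plan}\label{sec:sensitivity}

Throughout, $\|\cdot\|$ is the Euclidean norm, $\dom f=\{f<\infty\}$, and $C$
is the interior of $\dom f$. We assume $NM\geq2$, since for $N=M=1$ there is
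only one plan and nothing is random. The following class is that of
\citet[Definition~2.2]{ktm}, with the term ``Legendre type'' written out.

\begin{definition}[Proper regularizer]\label{def:proper}
A lower semicontinuous convex function
$f\colon\R^{NM}\to\R\cup\{+\infty\}$ is a proper regularizer if
\begin{enumerate}
\item[(i)] $(0,1)^{NM}\subseteq\dom f\subseteq\R^{NM}_{\geq0}$;
\item[(ii)] on $C$ it is of class $\mathcal C^2$ and $\nabla^2f$ is positive
definite;
\item[(iii)] $\|\nabla f(x_k)\|\to\infty$ whenever $x_k\in C$ converges to a
boundary point of $C$;
\item[(iv)] its Fenchel conjugate is finite on $\R^{NM}_{<0}$.
\end{enumerate}
\end{definition}

The standard example is the negative entropy
$f(x)=\sum_{i,j}(x_{ij}\log x_{ij}-x_{ij}+1)$, but $f$ need not be a sum over
coordinates. We never use (iv).

\begin{remark}[Points without mass]\label{rem:support}
If a marginal had a zero entry, no feasible plan would lie in $C$, and the
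Hessian in the covariance formula would be undefined. As in
\citet[Remark~2.4]{ktm}, such points are deleted beforehand and $f$ is the
regularizer of the reduced problem. This is why $r$ and $s$ have positive
entries and may have different lengths. Almost surely, no observation falls on
a deleted point.
\end{remark}

Put
\begin{equation*}
F\coloneqq f+\lambda^{-1}\langle c,\cdot\rangle,\qquad
\mathcal U\coloneqq\{\As q:q\in C\}.
\end{equation*}
By (i), $F=+\infty$ outside the non-negative orthant, so \eqref{eq:rot} is the
minimization of $F$ over an affine space. The set $\mathcal U$ contains
$(r,s_\star)$ for all positive probability vectors $r$ and $s$, because the
product coupling $(r_is_j)$ lies in $(0,1)^{NM}\subseteq C$. Finally, $\As$
has full row rank. Indeed, $\As^T(\alpha,\beta)$ has entries
$\alpha_i+\beta_j$ with $\beta_M\coloneqq0$, and these all vanish only if
$\alpha=0$ and $\beta=0$.

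The next statement contains Theorem~2.3 of \citet{ktm}.

\begin{theorem}\label{thm:sensitivity}
Let $f$ be a proper regularizer, $c\in\R^{NM}$ and $\lambda>0$.
\begin{enumerate}
\item For every $b\in\mathcal U$, the function $F$ has exactly one minimizer
$\phi(b)$ on $\{x:\As x=b\}$. It lies in $C$, so its entries are positive.
\item The set $\mathcal U$ is open, and $\phi$ is continuously differentiable
on it with
\begin{equation}\label{eq:J}
\nabla\phi(b)=J\coloneqq H^{-1}\As^T\bigl[\As H^{-1}\As^T\bigr]^{-1},
\qquad H\coloneqq\nabla^2f(\phi(b)).
\end{equation}
\end{enumerate}
In particular, $\pi(r,s)=\phi(r,s_\star)$.
\end{theorem}

The inverses in \eqref{eq:J} exist because $H$ is positive definite and $\As$
has full row rank. The proof rests on two identities that are immediate from
the definition of $J$:
\begin{equation}\label{eq:identities}
\As J=I,\qquad v^THJ=0\quad\text{for all }v\in\ker\As.
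\end{equation}
The first gives $\phi(b)+Jh$ exactly the marginals $b+h$. The second removes
the mixed term from the Taylor expansion, so that no equation remains to be
solved.

\section{Distributional Limits}\label{sec:limits}

Let $X_1,\dots,X_n$ be independent with law $r$, and let $\hat r_n$ be their
vector of relative frequencies. The probability that $\hat r_n$ has a zero
entry is at most $\sum_i(1-r_i)^n$, which tends to zero. It is therefore
immaterial how $\pi(\hat r_n,s)$ is defined on that event. Write
$\Sigma(r)\coloneqq\diag(r)-rr^T$. Let $J$ be the matrix \eqref{eq:J} at
$b=(r,s_\star)$, and let $J_r$ consist of its first $N$ columns.

\begin{theorem}[Klatt, Tameling and Munk]\label{thm:plan}
Let $f$ be a proper regularizer, $c\in\R^{NM}$ and $\lambda>0$. Then, as
$n\to\infty$,
\begin{equation*}
\sqrt n\,\{\pi(\hat r_n,s)-\pi(r,s)\}\toD
\mathcal N_{NM}\bigl(0,\Sigma(r\vert s)\bigr),\qquad
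\Sigma(r\vert s)=J_r\,\Sigma(r)\,J_r^T.
\end{equation*}
\end{theorem}

The case $r=s$ is included. Suppose next that both supports lie in a metric
space and that $c_{ij}$ is the $p$-th power, $p\geq1$, of the distance between
the corresponding points. The \emph{ROT distance} is
$W(r,s)\coloneqq\langle c,\pi(r,s)\rangle^{1/p}$, and we recover Theorem~3.2
of \citet{ktm}.

\begin{corollary}\label{cor:distance}
Let $\gamma=p^{-1}\langle c,\pi(r,s)\rangle^{1/p-1}c$ and
$\sigma^2(r\vert s)=\gamma^T\Sigma(r\vert s)\gamma$. Then
\begin{equation*}
\sqrt n\,\{W(\hat r_n,s)-W(r,s)\}\toD
\mathcal N_1\bigl(0,\sigma^2(r\vert s)\bigr).
\end{equation*}
If $\sigma^2(r\vert s)>0$, the left side divided by $\sigma(\hat r_n\vert s)$
converges in law to $\mathcal N_1(0,1)$.
\end{corollary}

\begin{remark}[Less smoothness]
Continuity of $\nabla^2f$ is needed only for continuity of $\nabla\phi$.
Theorem~\ref{thm:plan} holds, with the same proof, if (ii) is weakened as
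follows: $f$ is differentiable and strictly convex on $C$, and at the single
point $\pi(r,s)$ it has a second-order Taylor expansion with a positive
definite matrix $H$.
\end{remark}

\subsection{Estimating Both Marginals}

Let $\hat s_m$ be the empirical distribution of $m$ independent draws from
$s$, independent of the first sample. If $\min(n,m)\to\infty$ and
$m/(n+m)\to\delta\in(0,1)$, then
\begin{equation}\label{eq:two}
\sqrt{\frac{nm}{n+m}}\,\{\pi(\hat r_n,\hat s_m)-\pi(r,s)\}\toD
\mathcal N_{NM}\bigl(0,J\,\Sigma_\delta\,J^T\bigr).
\end{equation}
Here $\Sigma_\delta$ is block diagonal with blocks $\delta\,\Sigma(r)$ and
$(1-\delta)\,\Sigma(s_\star)$. This is the two-sample law of
\citet[Section~3.1]{ktm}. We prove it together with Theorem~\ref{thm:plan}.

\section{Bootstrap}\label{sec:bootstrap}

The same linearization gives Theorem~4.1 of \citet{ktm}. Let $\hat r_n^*$ be
the empirical distribution of $n$ conditionally independent draws from
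$\hat r_n$. For two laws $P$ and $Q$, let $d_{\mathrm{BL}}(P,Q)$ be the
supremum of $|\int g\,dP-\int g\,dQ|$ over all $1$-Lipschitz functions $g$
with $|g|\leq1$.

\begin{theorem}\label{thm:bootstrap}
Let $T$ be either $\pi(\cdot,s)$ or $W(\cdot,s)$. The
$d_{\mathrm{BL}}$-distance between the law of
$\sqrt n\,\{T(\hat r_n^*)-T(\hat r_n)\}$ given $X_1,\dots,X_n$ and the law of
$\sqrt n\,\{T(\hat r_n)-T(r)\}$ tends to zero in probability.
\end{theorem}

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Theorem \ref{thm:sensitivity}}\label{app:sensitivity}

\emph{Part 1.} Write $b=\As q$ with $q\in C$. The set $\{x\geq0:\As x=b\}$ is
compact, and $F$ is lower semicontinuous and finite at $q$. So a minimizer
$\pi$ exists and $F(\pi)<\infty$. Choose $\rho>0$ and $K<\infty$ such that
$F(q+w)\leq K$ for $\|w\|\leq\rho$. For $0<t<1$ put $x_t=(1-t)\pi+tq$.
Convexity gives
\begin{equation*}
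F(x_t+tw)\leq(1-t)F(\pi)+tK\qquad(\|w\|\leq\rho),
\end{equation*}
so $x_t\in C$. Since $x_t$ is feasible, $F(x_t)\geq F(\pi)$. As $F$ lies above
its tangent plane at $x_t$,
\begin{equation*}
F(x_t+tw)\geq F(\pi)+t\langle\nabla F(x_t),w\rangle.
\end{equation*}
Comparing the two bounds and maximizing over $w$ yields
$\rho\|\nabla F(x_t)\|\leq K-F(\pi)$. Thus $\nabla f(x_t)$ stays bounded as
$x_t\to\pi$, and (iii) forces $\pi\in C$. All minimizers therefore lie in the
convex set $C$. There $F$ is strictly convex by (ii), so the minimizer is
unique.

\medskip\noindent
\emph{Part 2.} Let $\pi=\phi(b)$ and $V=\ker\As$. Since $\pi\in C$ minimizes
$F$ on $\pi+V$, we have $\langle\nabla F(\pi),v\rangle=0$ for $v\in V$. For
small $h$ the point $\pi+Jh$ lies in $C$, and $\As(\pi+Jh)=b+h$. Hence
$\mathcal U$ is open, and $v_h\coloneqq\phi(b+h)-\pi-Jh$ lies in $V$ and
minimizes the convex function
\begin{equation*}
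\psi_h(v)\coloneqq F(\pi+Jh+v)-F(\pi+Jh),\qquad v\in V.
\end{equation*}
Expand both terms to second order at $\pi$ and subtract. The linear term
$\langle\nabla F(\pi),v\rangle$ vanishes, and so does the mixed term $v^THJh$
by \eqref{eq:identities}. What remains is
\begin{equation}\label{eq:taylor}
\psi_h(v)=\tfrac12\,v^THv+o\bigl(\|h\|^2+\|v\|^2\bigr)
\qquad\text{as }(h,v)\to0.
\end{equation}
Fix $\varepsilon>0$. Since $H$ is positive definite, \eqref{eq:taylor} shows
that for all sufficiently small $h\neq0$ the function $\psi_h$ is positive on
the sphere $\{v\in V:\|v\|=\varepsilon\|h\|\}$. But
$\psi_h(v_h)\leq\psi_h(0)=0$, so by convexity $\psi_h\leq0$ on the segment
from $0$ to $v_h$. This segment cannot meet the sphere, and therefore
$\|v_h\|<\varepsilon\|h\|$. As $\varepsilon$ was arbitrary,
\begin{equation}\label{eq:linear}
\phi(b+h)=\phi(b)+Jh+o(\|h\|).
\end{equation}
This holds at every $b\in\mathcal U$. In particular $\phi$ is continuous, and
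then so is $\nabla\phi$, by \eqref{eq:J} and (ii). \qed

\subsection{Proof of Theorem \ref{thm:plan}}\label{app:plan}

By the multivariate central limit theorem,
$\sqrt n(\hat r_n-r)\toD\mathcal N_N(0,\Sigma(r))$. Apply \eqref{eq:linear}
with $b=(r,s_\star)$ and $h=(\hat r_n-r,0)=O_P(n^{-1/2})$ to obtain
\begin{equation*}
\sqrt n\,\{\pi(\hat r_n,s)-\pi(r,s)\}=J_r\sqrt n(\hat r_n-r)+o_P(1).
\end{equation*}
Slutsky's lemma gives the theorem. For \eqref{eq:two}, take instead
$h=(\hat r_n-r,(\hat s_m-s)_\star)$, which satisfies
$\sqrt{nm/(n+m)}\,h\toD\mathcal N_{N+M-1}(0,\Sigma_\delta)$. \qed

\subsection{Proof of Corollary \ref{cor:distance}}

The cost is non-negative, and it is non-zero because $NM\geq2$. The plan is
positive, so $\langle c,\pi(r,s)\rangle>0$. Hence
$x\mapsto\langle c,x\rangle^{1/p}$ is differentiable at $\pi(r,s)$ with
gradient $\gamma$, and the delta method applies to Theorem~\ref{thm:plan}. By
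Theorem~\ref{thm:sensitivity}, $\sigma^2(\cdot\vert s)$ is continuous at $r$.
Slutsky's lemma then gives the studentized statement. \qed

\subsection{Proof of Theorem \ref{thm:bootstrap}}

The map $T$ is differentiable at $r$, with derivative $L=J_r$ or
$L=\gamma^TJ_r$. Both $\mathbb E\|\hat r_n-r\|^2$ and
$\mathbb E\|\hat r_n^*-\hat r_n\|^2$ are at most $1/n$. Expanding
$T(\hat r_n^*)$ and $T(\hat r_n)$ at $r$ and subtracting gives
\begin{equation*}
\sqrt n\,\{T(\hat r_n^*)-T(\hat r_n)\}=L\sqrt n(\hat r_n^*-\hat r_n)+R_n,
\end{equation*}
where $R_n\to0$ in probability under the joint law of sample and resample.
Dropping $R_n$ changes the conditional law by at most
$\mathbb E[\min(2,\|R_n\|)\mid X_1,\dots,X_n]$ in $d_{\mathrm{BL}}$, and this
tends to zero in mean. Given the sample, $n(\hat r_n^*-\hat r_n)$ is a sum of
$n$ independent, centred, uniformly bounded vectors with covariance
$\Sigma(\hat r_n)$, and $\Sigma(\hat r_n)\to\Sigma(r)$ almost surely. By
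Lindeberg's theorem, the conditional law of $L\sqrt n(\hat r_n^*-\hat r_n)$
converges almost surely to $\mathcal N(0,L\Sigma(r)L^T)$. This is also the
limit law of $\sqrt n\,\{T(\hat r_n)-T(r)\}$. The claim follows because
$d_{\mathrm{BL}}$ metrizes weak convergence. \qed

\end{document}
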